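\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\tX}{\widetilde X}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\langle s\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{A quantitative filtration formula for the volume spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
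Let $\omega_p$ be the $p$-width of a closed Riemannian manifold $(M^{n+1},g)$, and let $\nu_p^N$ be the analogous width computed with nodal sets of linear combinations of the first $N+1$ Laplace eigenfunctions. Talipov proved that $\nu_p^N\to\omega_p$ as $N\to\infty$, and conjectured that $N=C_\eps p$ suffices for a relative error $\eps$. We prove this conjecture for real-analytic metrics in every dimension, in the form
\[
\omega_p\le\nu_p^N\le\Bigl(1+C\,(p/N)^{\frac1{17(n+1)}}\Bigr)\omega_p\qquad\text{for all }N\ge p\ge1.
\]
For an arbitrary smooth metric we prove that a relative error $\eps$ is reached with $N$ polynomial in $p/\eps$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^{n+1},g)$ is a closed connected smooth Riemannian manifold with $n\ge1$. We denote by $0=\lambda_0<\lambda_1\le\ldots$ the eigenvalues of $-\Delta$, by $\phi_0,\phi_1,\ldots$ a real orthonormal eigenbasis, and we put $E_N:=\operatorname{span}\{\phi_0,\ldots,\phi_N\}$.

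By the work of Almgren \cite{Almgren}, the space of mod $2$ boundaries in $M$ with the flat topology has cohomology ring $\mathbb Z_2[\bar\lambda]$. A \emph{$p$-sweepout} is a continuous map $\Phi$ from a finite $p$-dimensional complex to this space with $\Phi^*\bar\lambda^p\ne0$. Gromov's \emph{volume spectrum} \cite{Gromov} consists of the numbers
\[
\omega_p:=\inf_\Phi\sup_x\mathbf M(\Phi(x)),\qquad p\ge1.
\]
They grow like $p^{1/(n+1)}$ by Gromov \cite{Gromov}, Guth \cite{Guth} and Marques--Neves \cite{MN}, and they obey a Weyl law by Liokumovich--Marques--Neves \cite{LMN}.

Marques--Neves \cite{MN} suggested comparing the two spectra through nodal sets. For $N\ge p$, let $\mathcal N_p^N$ be the set of continuous maps $\Psi$ from a finite $p$-dimensional complex to $\mathbb P(E_N)$ that detect the $p$-th power of the generator of $H^1(\mathbb P(E_N);\mathbb Z_2)$. Following Talipov \cite{Talipov}, define the \emph{nodal $(p,N)$-width}
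\[
\nu_p^N:=\inf_{\Psi\in\mathcal N_p^N}\sup_x\cH^n(\{\Psi_x=0\}).
\]
It is nonincreasing in $N$, and $\omega_p\le\nu_p^N$ by Beck--Becker-Kahn--Hanin \cite{BBKH}. The asymptotic optimality conjecture of Marques--Neves amounts to $\nu_p^p/\omega_p\to1$. Talipov disproved it on ellipsoids, and proved instead the filtration formula \cite[Theorem 1.4]{Talipov}
\begin{equation}\label{eq:filtration}
\omega_p=\lim_{N\to\infty}\nu_p^N\qquad\text{for each fixed }p.
\end{equation}
His proof uses Dey's discretization \cite{Dey} and compactness arguments for one fixed sweepout, so it gives no bound on $N$. He proposed the following quantitative form.

\begin{conjecture}[{\cite[Conjecture 2.2]{Talipov}}]\label{conj}
Given $\eps>0$, there is $C_\eps=C_\eps(M,g)$ such that $\nu_p^{\lceil C_\eps p\rceil}\le(1+\eps)\omega_p$ for all $p\ge1$.
\end{conjecture}

On the round two-sphere and on flat two-tori the widths are known exactly and are attained by sweepouts spanned by eigenfunctions; see Chodosh--Mantoulidis \cite{CM} and Sun \cite{Sun}. For real-analytic metrics, Jerison--Lebeau \cite{JL} gives $\nu_p^N\le C\omega_p$ with an unspecified constant $C$. We are not aware of an earlier rate in \eqref{eq:filtration} for a general metric, analytic or smooth.

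Our first result proves Conjecture \ref{conj} for real-analytic metrics, with $C_\eps=C\eps^{-17(n+1)}$.

\begin{theorem}\label{thm:analytic}
If $(M,g)$ is real-analytic, there is $C=C(M,g)$ such that, for all $N\ge p\ge1$,
\[
\omega_p\le\nu_p^N\le\Bigl(1+C\,(p/N)^{\frac1{17(n+1)}}\Bigr)\omega_p.
\]
\end{theorem}

In particular $\nu_p^{N(p)}/\omega_p\to1$ whenever $N(p)/p\to\infty$. Thus, for real-analytic metrics, the asymptotic optimality conjecture becomes true once $p$ eigenfunctions are replaced by any superlinear number of them.

Our second result makes \eqref{eq:filtration} quantitative with no additional hypothesis.

\begin{theorem}\label{thm:smooth}
There is $\beta=\beta(n)$ with the following property. For every smooth $(M,g)$ there is $C=C(M,g)$ such that, for all $p\ge1$ and $0<\eps<1$,
\[
\omega_p\le\nu_p^N\le(1+\eps)\,\omega_p\qquad\text{whenever }N\ge C(p/\eps)^\beta.
\]
\end{theorem}

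Hence $\nu_p^N-\omega_p=O(p^2N^{-1/\beta})$ for $N\ge Cp^\beta$. We do not prove Conjecture \ref{conj} for metrics that are only smooth.

\medskip
\noindent\textbf{Outline.} Section \ref{sec:discussion} discusses what remains open. Section \ref{sec:families} replaces a sweepout by a family of functions that are smooth at a definite scale. Theorem \ref{thm:analytic} is proved in Section \ref{sec:analytic}. Section \ref{sec:approx} contains a weighted approximation result, which is used in Section \ref{sec:smooth} to prove Theorem \ref{thm:smooth}.

We describe the main ideas. As in \cite{Talipov}, we lift a sweepout to an odd family of sign functions and apply the heat flow. We run the flow up to a length scale $\eps^{16}p^{-1/(n+1)}$ that does not depend on the sweepout. The zero level may then be too large, but by the coarea formula an average level is not. We therefore choose the level separately in each small ball. A choice that is continuous and odd in the parameter cannot always be good, but over a $p$-dimensional parameter space it needs to fail in only $O(p)$ balls. This is in the spirit of Guth's bend-and-cancel argument \cite{Guth}, and treating the balls color by color follows Donaldson \cite{Donaldson}. For an analytic metric, the remaining part of the nodal set is controlled by complexification, as in Donnelly--Fefferman \cite{DF}.

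For a smooth metric that control is lost. We repeat the selection at smaller and smaller scales, until the family is degenerate only on polynomially many balls of exponentially small radius. The resulting functions have exponentially small features. Nevertheless, after multiplication by a positive weight they can be approximated by polynomially many eigenfunctions. This rests on the harmonic extension to $M\times\mathbb R$ used by Lin \cite{Lin} and Jerison--Lebeau \cite{JL}, on H\"ormander's method of solving equations by Carleman estimates \cite{Hormander}, and on a weight with many logarithmic wells. Weights with many poles were used on surfaces by Donnelly--Fefferman \cite{DF2}. Related degree bounds for the approximation of hypersurfaces by polynomials are due to Lerario--Stecconi \cite{LS}. The last balls are so small that the critical set estimate of Naber--Valtorta \cite{NV} suffices there, although it is exponential in the frequency.

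\section{Discussion and open questions}\label{sec:discussion}

Theorem \ref{thm:analytic}, in its full range $N\ge p$, is false for smooth metrics. Indeed, $\nu_p^p$ is the largest nodal measure of a nonzero element of $E_p$ \cite[Proposition 1.3]{Talipov}. The recent counterexamples to Yau's upper bound \cite{OpenAI} therefore give smooth metrics for which $\nu_p^p/\omega_p$ is unbounded. This does not contradict Conjecture \ref{conj}, where $C_\eps$ may be large.

Our method for smooth metrics confines the degenerate zeros to neighborhoods of finitely many points, and this is impossible when $N$ is comparable to $p$. On the standard flat torus, vanishing to order $k$ along a coordinate hypersurface imposes at most $CkN^{n/(n+1)}$ linear conditions on $E_N$, while a family in $\mathcal N_p^N$ meets every subspace of codimension at most $p$. This suggests an intermediate problem.

\begin{question}
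For a smooth metric, does $\nu_p^{N(p)}/\omega_p\to1$ hold with $N(p)=\lceil p^a\rceil$ for every $a>(n+1)/n$?
\end{question}

We have not tried to optimize the exponents in either theorem. We also do not address the conjecture of \cite{Talipov} that linear families suffice in \eqref{eq:filtration}.

\section{Almost optimal families of smooth functions}\label{sec:families}

Put $d:=n+1$. We write $|U|$ for the volume of $U\subset M$ and $Z(f)$ for the zero set of $f$. Unless stated otherwise, constants $c,C$ depend only on $(M,g)$, and $C_j$ also on $j$. Fix an even smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $(-2,2)$.

For $\Lambda\ge1$ let $\cE_\Lambda:=\operatorname{span}\{\phi_j:\lambda_j\le\Lambda^2\}$. Weyl's law and the growth estimate for the widths give
\begin{equation}\label{eq:weyl}
\cE_\Lambda\subset E_N\ \text{ if }N\ge C\Lambda^d,\qquad cp^{1/d}\le\omega_p\le Cp^{1/d}.
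\end{equation}
For $f\in\cE_\Lambda$, the function $\hat f(\cdot,t):=\cosh(t\sqrt{-\Delta})f$ is harmonic on $M\times\mathbb R$.

A \emph{parameter space} is a double cover $\tX$ of a finite $p$-dimensional simplicial complex $X$ whose class $\alpha\in H^1(X;\mathbb Z_2)$ satisfies $\alpha^p\ne0$. We denote the deck transformation by $\xi\mapsto-\xi$. An odd continuous map $\tX\to E_N\setminus\{0\}$ descends to an element of $\mathcal N_p^N$.

For small $\ell>0$, an \emph{$\ell$-cover} consists of the balls $B_i=B(x_i,2\ell)$, $1\le i\le I$, where $\{x_i\}$ is a maximal $\ell$-separated set. The balls split into at most $C$ classes of pairwise disjoint balls. We fix smooth functions $\beta_i:M\to[0,1]$, supported in $B_i$, with $\beta_i=1$ on $B(x_i,\ell)$ and $|\nabla^j\beta_i|\le C_j\ell^{-j}$.

The first lemma says that a random local construction can be carried out continuously over $\tX$ at the cost of $O(p)$ balls. Its proof combines the method of conditional expectations with the Alexander--Whitney approximation of the diagonal.

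\begin{lemma}\label{lem:selection}
Let $\{B_i\}$ be an $\ell$-cover. Let $\mathcal K$ be a closed cube centered at the origin of a Euclidean space, with a symmetric probability measure, and let $\mathbb E$ denote the average over $z\in\mathcal K^I$. Suppose that $e:\tX\times\mathcal K^I\times M\to[0,\bar e]$ is continuous, that $e(-\xi,-z,x)=e(\xi,z,x)$, and that $e(\xi,z,x)$ does not depend on $z_i$ when $x\notin B_i$. Then there is an odd continuous map $z:\tX\to\mathcal K^I$ such that, for every $\xi$,
\[
\int_Me(\xi,z(\xi),x)\,dx\le\mathbb E\int_Me(\xi,z,x)\,dx+Cp\,\bar e\,\ell^d.
\]
\end{lemma}

\begin{proof}
We choose the variables one class at a time. At each stage we substitute the functions already chosen and average over the later classes. This preserves the hypotheses on $e$, so we may assume that the balls are disjoint. Put
\[
e_i(\xi,z_i):=\int_{B_i}e(\xi,z,x)\,dx,\qquad b:=\bar e\max_i|B_i|.
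\]
Then $0\le e_i\le b$, and the integral over the complement of the balls does not depend on $z$.

Subdivide $X$ so finely that $|e_i(\xi,\cdot)-e_i(\xi',\cdot)|\le b/(2I)$ whenever $\xi,\xi'$ lie in one simplex of $\tX$. For each vertex $v$ choose a minimizer $z_i(v)$ of $e_i(v,\cdot)$, with $z_i(-v)=-z_i(v)$. An ordering of the vertices of $X$ orders the vertices of each simplex of $\tX$. If $\xi=\sum_{k=0}^qt_kv_k$ with $v_0<\ldots<v_q$, divide $[0,I]$ into consecutive intervals $J_0,\ldots,J_q$ of lengths $It_0,\ldots,It_q$, and set
\[
z_i(\xi):=\sum_{k=0}^q\bigl|J_k\cap[i-1,i]\bigr|\,z_i(v_k).
\]
This map is continuous and odd. There are at most $p$ division points, so for all but $p$ indices $i$ we have $z_i(\xi)=z_i(v_k)$ for some $k$. For these indices $e_i(\xi,z_i(\xi))\le\mathbb Ee_i(\xi,\cdot)+b/I$. Summing over $i$ gives a total loss of at most $(p+1)b$.
\end{proof}

From now on $p\ge1$ is arbitrary, $0<\eps<\eps_0(M,g)$ is small, and
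\[
h:=\eps^{16}p^{-1/d},\qquad\eta:=\eps^4,\qquad\tau:=\eps^9.
\]

\begin{proposition}\label{prop:family}
There are a parameter space $\tX$ and an odd continuous map $\xi\mapsto u_\xi\in C^\infty(M)$ such that each $u=u_\xi$ satisfies $|u|\le2$, $|\nabla^ju|\le C_jh^{-j}$, and
\begin{equation}\label{eq:budget}
\cA+\eps^{-5}h^{-1}|\cS|\le(1+C\eps)\,\omega_p,
\end{equation}
where
\[
\cA:=\frac1{2\tau}\int_{\{|u|<\tau\}}|\nabla u|,\qquad\cS:=\{|u|<\eps^7\}.
\]
\end{proposition}

\begin{proof}
Choose a $p$-sweepout with masses at most $L:=(1+\eps)\omega_p$. It lifts to an odd $L^1$-continuous family of functions $\sigma_\xi:M\to\{\pm1\}$, $\xi\in\tX$, of total variation at most $2L$. Put $v=v_\xi:=e^{h^2\Delta}\sigma_\xi$. The standard gradient estimates for the heat semigroup (see \cite{MPPP} for $BV$ data) give
\[
|v|\le1,\qquad|\nabla^jv|\le C_jh^{-j},\qquad\int_M|\nabla v|\le2e^{Ch^2}L.
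\]
For $|\varphi|\le1$ we have $\int(v-\sigma_\xi)\varphi=\int_0^{h^2}\!\int\sigma_\xi\,\Delta e^{t\Delta}\varphi\,dt\le CL\int_0^{h^2}t^{-1/2}dt$. Hence $\|v-\sigma_\xi\|_{L^1}\le ChL$, and
\begin{equation}\label{eq:transition}
|\{|v|\le1-\eps\}|\le ChL/\eps.
\end{equation}

Take an $\ell$-cover with $\ell:=\eps^{-3}h$, and put $\gamma_i:=\beta_i/(\sum_k\beta_k^2)^{1/2}$. Give $\mathcal K=[-\eps^{-1},\eps^{-1}]$ the normalized restriction of the standard Gaussian measure, and define
\[
s_z(x):=(1-2\eps)\operatorname{erf}\Bigl(2^{-1/2}\sum_i\gamma_i(x)z_i\Bigr).
\]
Then $|\nabla^js_z|\le C_j(\eps^2/h)^j$. For independent standard Gaussians $z_i$, the variable $s_z(x)$ would be uniform on $[-1+2\eps,1-2\eps]$, because $\sum\gamma_i^2=1$. Only boundedly many $z_i$ enter at a given point. Thus for our measure $s_z(x)$ has density at most $\frac12(1+C\eps)$.

Let $\varrho:\mathbb R\to[0,1]$ be continuous and even, equal to $1$ on $[-1,1]$, and supported in $[-1-\eps,1+\eps]$. With $u:=v_\xi-s_z$, set
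\[
e(\xi,z,\cdot):=\frac1{2\tau}\varrho(u/\tau)|\nabla u|+\eps^{-5}h^{-1}\varrho(u/\eps^7).
\]
This vanishes unless $|v|\le1-\eps$, and the density bound gives
\[
\mathbb Ee\le\tfrac12(1+C\eps)|\nabla v|+C\eps^2h^{-1}\mathbf 1_{\{|v|\le1-\eps\}}.
\]
By \eqref{eq:transition}, $\mathbb E\int e\le(1+C\eps)L$. Also $e\le C\eps^{-9}h^{-1}$, so the loss in Lemma \ref{lem:selection} is at most
\[
Cp\,\eps^{-9-3d}h^{d-1}=C\eps^{13d-25}p^{1/d}\le C\eps\,\omega_p.
\]
The family $u_\xi:=v_\xi-s_{z(\xi)}$ has the required properties.
\end{proof}

By \eqref{eq:budget} and \eqref{eq:weyl} we have $|\cS|\le C\eps^{21}$. By Taylor's formula,
\begin{equation}\label{eq:ball}
|u(x)|\le\eta^2\ \text{ and }\ h|\nabla u(x)|\le\eta\quad\Longrightarrow\quad B(x,\eta h)\subset\cS.
\end{equation}
The quantity $\cA$ controls the nodal sets of nearby functions on
\[
U:=\{h|\nabla u|>\eta\}.
\]

\begin{lemma}\label{lem:regular}
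Let $u=u_\xi$. Suppose that $f\in C^1(M)$ satisfies $|f-u|\le\tau$ and $h|\nabla(f-u)|\le\eps\eta$ on $\{h|\nabla u|>\eta/2\}$. Then $\cH^n(Z(f)\cap U)\le(1+C\eps)\cA$.
\end{lemma}

\begin{proof}
Let $\varphi_t$ be the flow of $Y:=\nabla u/|\nabla u|^2$. In time $|t|\le2\tau$ a point of $U$ moves by at most $C\eps\eta h$, so it stays in $\{h|\nabla u|>\eta/2\}$. There $|\nabla Y|\le C\eta^{-2}$ and $Yf\ge1-2\eps$. Since $\tau=\eps\eta^2$, the differential of $\varphi_t$ changes lengths by a factor $1+O(\eps)$.

For $|a|<\tau$, the map $x\mapsto\varphi_{a-u(x)}(x)$ sends the $C^1$ hypersurface $Z(f)\cap U$ into $\{u=a\}$. It is injective, because $f$ increases strictly along these flow segments. Its Jacobian is at least $1-C\eps$, because the tangent planes of $Z(f)\cap U$ make an angle $O(\eps)$ with $Y^\perp$. Hence $\cH^n(Z(f)\cap U)\le(1+C\eps)\cH^n(\{u=a\})$. Now average over $a$ and use the coarea formula.
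\end{proof}

\section{Filtration formula for real-analytic metrics}\label{sec:analytic}

We use the following fact, valid for every smooth metric \cite[Corollary 2.2]{BGT}. If $\varphi\in C_c^\infty(\mathbb R)$, then
\begin{equation}\label{eq:multiplier}
\|\varphi(-\Delta/\Lambda^2)\|_{L^\infty\to L^\infty}\le C_\varphi\qquad\text{for all }\Lambda\ge1.
\end{equation}
Analyticity enters only through the next lemma.

\begin{lemma}\label{lem:analytic}
If $(M,g)$ is real-analytic, there is $r_1>0$ with the following property. Let $f\in\cE_\Lambda$, $\|f\|_\infty\le3$, $0<r\le r_1$, and $\sup_{B(x,r)}|f|\ge b>0$. Then
\[
\cH^n(Z(f)\cap B(x,5r))\le C\,(1+\Lambda r+|\log b|)\,r^n.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:multiplier}, $\|\Delta f\|_\infty\le C\Lambda^2\|f\|_\infty$ on $\cE_\Lambda$. Summing the power series of $\cosh$ gives $|\hat f|\le3e^{C\Lambda|t|}$. The function $\hat f$ solves an elliptic equation with fixed analytic coefficients, so it satisfies interior Cauchy estimates uniformly at all small scales; see \cite{Lin} and \cite[Section 4]{LM}.

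Take an analytic chart centered at $x$, rescaled by a factor comparable to $1/r$ so that $B(x,5r)$ lies in $\{|y|<1/20\}$. The Cauchy estimates show that $f$ extends holomorphically to $\{|z|\le2\}\subset\mathbb C^d$, with $|f|\le Ce^{C\Lambda r}$. By \cite[Proposition 6.7]{DF}, if a holomorphic function on this ball satisfies
\[
\sup_{|z|\le2}|f|\le e^k\sup_{y\in\mathbb R^d,\ |y|<1/10}|f|,\qquad k>1,
\]
then its real zeros in $\{|y|<1/20\}$ have $\cH^n$-measure at most $Ck$. Scaling back proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:analytic}]
Let $u=u_\xi$ be given by Proposition \ref{prop:family}, and put
\[
\Lambda:=(\eps h)^{-1}=\eps^{-17}p^{1/d},\qquad f=f_\xi:=\chi(-\Delta/\Lambda^2)u_\xi\in\cE_{2\Lambda}.
\]
This family is continuous and odd. With $\varphi(s):=\chi(s/4)-\chi(s)$, which vanishes near $0$, we have $u-f=\sum_{k\ge0}\varphi(-4^{-k}\Lambda^{-2}\Delta)u$. Apply \eqref{eq:multiplier} to $s^{i-6}\varphi(s)$ and use $|\Delta^6u|\le Ch^{-12}$. This gives $\|\Delta^i(u-f)\|_\infty\le C\Lambda^{2i-12}h^{-12}$ for $i=0,1$. By the interior gradient estimate at scale $h$,
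\[
|f-u|+h|\nabla(f-u)|\le C\eps^{10}\le\tau.
\]
In particular $f\ne0$, since $\cS\ne M$. Lemma \ref{lem:regular} gives $\cH^n(Z(f)\cap U)\le(1+C\eps)\cA$.

For $x\in Z(f)\setminus U$, let $r(x):=\operatorname{dist}(x,M\setminus\cS)$. Then $r(x)\ge\eta h$ by \eqref{eq:ball}, and $r(x)\le r_1$ because $|\cS|\le C\eps^{21}$. Moreover $\sup_{B(x,r(x))}|f|\ge\eps^7/2$. By Vitali's lemma there are disjoint balls $B(x_i,r(x_i))\subset\cS$ whose fivefold dilates cover $Z(f)\setminus U$. Lemma \ref{lem:analytic} yields
\[
\cH^n(Z(f)\setminus U)\le C\sum_i\Bigl(\Lambda+\frac{|\log\eps|}{\eta h}\Bigr)r(x_i)^d\le\eps^{-5}h^{-1}|\cS|.
\]
By \eqref{eq:budget}, $\cH^n(Z(f_\xi))\le(1+C\eps)\omega_p$ for every $\xi$. By \eqref{eq:weyl},
\[
\nu_p^N\le(1+C\eps)\omega_p\qquad\text{if }N\ge C\eps^{-17d}p.
\]
This proves the theorem when $N/p$ is larger than a constant.

In the remaining range it suffices to show that $\nu_p^p\le C\omega_p$. This is the known consequence of the inequality $\sup_{B(x,r_1)}|f|\ge e^{-C\Lambda}\|f\|_\infty$ for $f\in\cE_\Lambda$ \cite{JL}. Together with Lemma \ref{lem:analytic}, it gives $\cH^n(Z(f))\le Cp^{1/d}$ for $0\ne f\in E_p$.
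\end{proof}

\section{Weighted approximation by sums of eigenfunctions}\label{sec:approx}

From now on the metric is only smooth. In the next proposition $\rho$ is a local length scale. The point is that $\Lambda$ depends only logarithmically on the smallest scale $r_*$.

\begin{proposition}\label{prop:approx}
There is an absolute constant $A$ with the following property. Fix positive numbers $b_0,b_1,\ldots$, let $P\ge P_0(M,g,(b_j))$, and let $0<r_*\le P^{-4}$. Suppose that $\rho:M\to[r_*,1]$ is smooth and
\begin{equation}\label{eq:rho}
|\nabla^j\rho|\le b_j\rho^{1-j}\quad(j\ge1),\qquad|\{\rho\le r\}|\le Pr^d\quad(r>0).
\end{equation}
Put $\Lambda:=(P+\log(1/r_*))^{3A}$. Then there is a smooth function $W>0$, depending continuously on $\rho$, such that for every smooth $w$ with $|\nabla^jw|\le b_j\rho^{-j}$ $(j\ge0)$ there is $f\in\cE_\Lambda$ satisfying:
\begin{itemize}
\item[(a)] $|f/W-w|+\rho|\nabla(f/W-w)|<1/P$ on $M$;
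\item[(b)] if $\rho(x)\le Pr_*$, $r=P^3r_*$ and $B=\overline{B(x,r)}$, then
\[
\max_{B\times[-r,r]}|\hat f|<e^{P^{3A}}\min_BW.
\]
\end{itemize}
\end{proposition}

\begin{proof}
In this proof constants may also depend on the $b_j$ and on $A$, while exponents written $O(1)$ are absolute. We first fix $A$ large and then $P_0$ large. For $r\ge r_*$ put
\[
Q(r):=P+\log(r/r_*),\qquad K(r):=Q(r)^A.
\]
These functions vary slowly: $K(r)Q(r)^ar^{-1/2}$ is decreasing for $0\le a\le40$.

We work on $\cM:=M\times(-2,2)$, which has dimension $D:=d+1$ and Laplacian $\bar\Delta:=\Delta+\partial_t^2$. At a point $(x,t)$ we write
\[
R:=(\rho(x)^2+t^2)^{1/2},\qquad Q:=Q(R),\qquad K:=K(R),\qquad K_0:=K(\rho(x)),
\]
\[
s:=t/\rho(x),\qquad\delta:=K_0^{-3/4},\qquad\br:=(s^2+\delta^2)^{1/2}.
\]
Also put $Q_1:=Q(1)$ and $K_1:=K(1)$. Where $|s|\le2$ we have $R\asymp\rho$ and $K\asymp K_0$.

\step{Step 1: the weight.}
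Embed $M$ isometrically in a Euclidean space and put $U_y(x,t):=|x-y|^2+t^2+\rho(y)^2$. Let $\Theta:=\Theta_0+\Theta_1+\Theta_2$, where
\[
\Theta_0:=\int_M\frac{K(\rho(y))}{\rho(y)^d}\log U_y\,dy,\qquad\Theta_1:=c_1K_0\,\chi(s)\br^{5/4},\qquad\Theta_2:=K_1Q_1^{40}t^2.
\]
The small constant $c_1>0$ is chosen below. The term $\Theta_0$ supplies convexity on two-planes, $\Theta_2$ compensates for curvature at large scales, and $\Theta_1$ takes care of the critical points on $\{t=0\}$.

Since $\rho$ is Lipschitz, $U_y\ge c(R+\rho(y))^2$. Also $|\nabla^j\log U_y|\le C_jU_y^{-j/2}$ for $j\ge1$. By \eqref{eq:rho}, the integral of $\rho^{-d}$ over $\{r\le\rho\le2r\}$ is at most $2^dP$. Summing over dyadic $r\geq r_*$ and using the slow variation of $K$ gives
\begin{equation}\label{eq:theta0}
|\nabla^j\Theta_0|\le C_jKQ^2R^{-j}\quad(j\ge1),\qquad\int_MK(\rho)\rho^{-d}\le CK_1Q_1^2.
\end{equation}

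On $B(x,R)$ we have $\rho(y)\le CR$ and $U_y\le CR^2$. The set $\{\rho\le R/P\}$ has volume at most $P^{1-d}R^d$, which is less than half the volume of this ball. Outside that set $K(\rho)\ge K/2$. Since $d\ge2$, it follows that for some $c_0>0$
\[
\int_M\frac{K(\rho(y))}{\rho(y)^d}\,\frac{\rho(y)^2}{U_y^2}\,dy\ge\kappa:=\frac{c_0K}{R^2}.
\]
The component of $x-y$ normal to $M$ at $x$ is $O(|x-y|^2)$. Hence $\tr_\Pi\nabla^2U_y\ge4-CU_y$ for every tangent two-plane $\Pi$ of $\cM$. Moreover $|\nabla U_y|^2\le4(U_y-\rho(y)^2)$, so $\tr_\Pi\nabla^2\log U_y\ge4\rho(y)^2U_y^{-2}-C$. Using also $\rho(y)^2\le U_y$, we obtain
\begin{equation}\label{eq:convex}
\tr_\Pi\nabla^2\Theta_0\ge4\kappa-CK_1Q_1^2,\qquad\partial_t\Theta_0/t\ge2\kappa.
\end{equation}

The function $\Theta_1$ is supported in $\{|s|\le2\}$ and satisfies
\begin{equation}\label{eq:theta1}
|\partial_t^i\nabla_x^j\Theta_1|\le C_{i,j}\,c_1K\br^{5/4-i}R^{-i-j}.
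\end{equation}
For $|s|\le1$, both $\partial_t\Theta_1/t$ and $\partial_t^2\Theta_1$ are at least $cc_1K\br^{-3/4}R^{-2}$. The fourth derivative of $(1+z^2)^{5/8}$ is negative at $z=0$. So there is $c_2>0$ with
\begin{equation}\label{eq:fourth}
-\partial_t^4\Theta_1\ge cc_1K^{49/16}R^{-4}\qquad\text{for }|s|\le c_2\delta.
\end{equation}

Write $V=(V_x,V_t):=\nabla\Theta$ and $H:=\nabla^2\Theta=H_0+\mu\,dt^2$, where
\[
\mu:=\mathbf 1_{\{|s|\le1\}}\partial_t^2\Theta_1+2K_1Q_1^{40}.
\]
By \eqref{eq:theta1} we can fix $c_1$ so that $|H_0-\nabla^2\Theta_0|\le\kappa/2$ everywhere and $|\partial_t\Theta_1|\le\kappa|t|$ for $|s|\ge1$. Then, for a suitable constant $C_0$,
\begin{gather}
|H_0|\le b:=C_0KQ^2R^{-2},\qquad\tr_\Pi H_0\ge3\kappa-CK_1Q_1^2,\label{eq:H0}\\
|V_x|\le CKQ^2/R,\qquad|V|\le K^2/R,\qquad V_t/t\ge\kappa+2K_1Q_1^{40},\label{eq:V}\\
\min\{\mu,\ V_t/t\}\ge cK\br^{-3/4}R^{-2}\qquad\text{for }|s|\le1.\label{eq:layer}
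\end{gather}

\step{Step 2: a Carleman estimate.}
We claim that
\begin{equation}\label{eq:carleman}
\|R^{-2}e^\Theta v\|_{L^2}\le\|e^\Theta\bar\Delta v\|_{L^2}\qquad\text{for all }v\in C_c^\infty(\cM).
\end{equation}
Put $q:=e^\Theta v$. Then $e^\Theta\bar\Delta v=L_+q+L_-q$, where $L_+:=\bar\Delta+|V|^2$ and $L_-:=-2V\cdot\nabla-\bar\Delta\Theta$. Integration by parts gives
\[
2\int L_+q\,L_-q=\int4H(\nabla q,\nabla q)+\bigl(4H(V,V)-\bar\Delta^2\Theta\bigr)q^2.
\]
Let $m$ be a smooth function and $\theta$ the indicator function of a measurable set. Expanding $\int(L_+q+2mq)^2\ge0$ gives
\[
\int(L_+q)^2\ge\int4m\bigl(|\nabla q|^2-|V|^2q^2\bigr)-(4m^2+2\bar\Delta m)q^2.
\]
Pointwise, $(L_-q)^2\ge2\theta(V\cdot\nabla q)^2-\theta(\bar\Delta\Theta)^2q^2$. Therefore
\begin{equation}\label{eq:identity}
\|e^\Theta\bar\Delta v\|^2_{L^2}\ge\int4\bigl(H+m+\tfrac\theta2V\otimes V\bigr)(\nabla q,\nabla q)+\bigl(4H(V,V)-4m|V|^2-\mathcal R\bigr)q^2,
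\end{equation}
where $\mathcal R:=\bar\Delta^2\Theta+4m^2+2\bar\Delta m+\theta(\bar\Delta\Theta)^2$. We will choose $m$ and $\theta$ so that
\begin{equation}\label{eq:goal}
H+m+\tfrac\theta2V\otimes V\ge0,\qquad4H(V,V)-4m|V|^2-\partial_t^4\Theta_1\ge K^{5/2}R^{-4}.
\end{equation}

\emph{The inner region $|t|\le2Q^{-28}R$.} Here we take $m=b$. The first inequality in \eqref{eq:goal} holds for any $\theta$, by \eqref{eq:H0}. Since $\br\le4Q^{-28}$, \eqref{eq:layer} gives $\mu\ge4b$. By \eqref{eq:H0}--\eqref{eq:layer},
\[
H(V,V)-b|V|^2\ge\tfrac12\mu V_t^2-2b|V_x|^2\ge\bigl(cK^3s^2\br^{-9/4}-CK^3Q^6\bigr)R^{-4}.
\]
If $|s|\le c_2\delta$, the second inequality in \eqref{eq:goal} follows from \eqref{eq:fourth}, since $K^{1/16}\ge Q^7$. If $|s|\ge c_2\delta$, the positive term is at least $cK^3\br^{-1/4}R^{-4}\ge cK^3Q^7R^{-4}$. On the other hand, \eqref{eq:theta1} and $\br\ge\delta$ give $|\partial_t^4\Theta_1|\le CK^{23/8}\br^{-1/4}R^{-4}$. So \eqref{eq:goal} holds in this case too.

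\emph{The outer region $|t|\ge Q^{-28}R$.} Here
\[
|\nabla^j\Theta|\le KQ^{O(1)}R^{-j}\quad(1\le j\le4),\qquad|V|\ge c_0KQ^{-28}/R.
\]
We check that $\tr_\Pi H\ge\kappa$ whenever $\Pi$ contains $V$. If $R\le Q_1^{-3}$, then $\kappa\ge c_0K_1R^{-3/2}\ge c_0K_1Q_1^4$, and the claim follows from \eqref{eq:H0}. If $R\ge Q_1^{-3}$, then \eqref{eq:V} gives $|V_t|\ge cK_1Q_1^9\ge|V_x|$. Hence $\tr_\Pi(\mu\,dt^2)\ge\mu/2\ge K_1Q_1^{40}$, and the claim follows again.

Put $\hat V:=V/|V|$, and take $\theta=1$ and $m=m_{\rm out}:=H(\hat V,\hat V)-\kappa/2$. Then $H+m\ge\kappa/2$ on $V^\perp$. Completing the square, for $Y\perp V$ and $a\in\mathbb R$ we get
\[
(H+m)(Y+a\hat V,Y+a\hat V)\ge-KQ^{O(1)}R^{-2}a^2\ge-\tfrac12|V|^2a^2.
\]
This is the first inequality in \eqref{eq:goal}. The second follows from
\[
H(V,V)-m|V|^2=\tfrac12\kappa|V|^2\ge cK^3Q^{-56}R^{-4}.
\]

Finally put $\chi_*:=\chi(Q^{28}t/R)$, $m:=\chi_*b+(1-\chi_*)m_{\rm out}$ and $\theta:=\mathbf 1_{\{\chi_*<1\}}$. The inequalities \eqref{eq:goal} are affine in $m$, so they hold everywhere. We have $|\nabla^jm|\le KQ^{O(1)}R^{-2-j}$ for $j\le2$, and $\theta$ is supported in the outer region. With \eqref{eq:theta0} and \eqref{eq:theta1} this gives
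\[
|\mathcal R-\partial_t^4\Theta_1|\le K^2Q^{O(1)}R^{-4}.
\]
Now \eqref{eq:identity} and \eqref{eq:goal} imply \eqref{eq:carleman}.

\step{Step 3: an almost harmonic extension.}
From here on $K$ and $Q$ are evaluated at $\rho(x)$. Define
\[
W=e^\psi:=K^{D+3}\rho^{-D/2}e^{\Theta(\cdot,0)}.
\]
It depends continuously on $\rho$, and $|\nabla^j\psi|\le C_jKQ^2\rho^{-j}$ for $j\ge1$. With $\zeta:=\nabla\psi$ and $\mathcal D:=\Delta+2\zeta\cdot\nabla+\Delta\psi$, we have $W^{-1}\bar\Delta W=\partial_t^2+|\zeta|^2+\mathcal D$. Put
\[
G_0:=w\cos(t|\zeta|),\qquad G_{k+1}(\cdot,t):=-\int_0^t\frac{\sin((t-t')|\zeta|)}{|\zeta|}\,\mathcal DG_k(\cdot,t')\,dt'.
\]
These functions are smooth and even in $t$, and
\[
\bar\Delta\Bigl(W\sum_{k\le l}G_k\Bigr)=W\,\mathcal DG_l.
\]

Let $t_*:=\rho K^{-2/3}$ and $\Omega:=K^{1/3}Q^2/\rho$, and consider $|t|\le2t_*$. Then $|t||\nabla^j\zeta|\le C_j\Omega^j$ for $j\ge1$. On $\mathbb R^d$, all derivatives of $\cos|z|$ are bounded, and all derivatives of $\sin|z|/|z|$ are $O((1+|z|)^{-1})$. Hence
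\[
|\nabla_x^j\cos(t|\zeta|)|\le C_j\Omega^j,\qquad\Bigl|\nabla_x^j\frac{\sin(t|\zeta|)}{|\zeta|}\Bigr|\le C_j\Omega^j\min\{t_*,|\zeta|^{-1}\}.
\]
In bounds of the form $|\nabla_x^jG|\le C_j\Omega^j$, an application of $\mathcal D$ costs a factor $\Omega^2+|\zeta|\Omega+KQ^2\rho^{-2}$. Moreover
\[
t_*\min\{t_*,|\zeta|^{-1}\}\bigl(\Omega^2+|\zeta|\Omega+KQ^2\rho^{-2}\bigr)\le(t_*\Omega)^2+2t_*\Omega\le K^{-1/4}.
\]
By induction on $k$,
\[
|\nabla_x^jG_k|\le C_{j,k}K^{-k/4}\Omega^j,\qquad|\partial_tG_k|\le C_kK^2/\rho,\qquad|\mathcal DG_k|\le C_kK^{2-k/4}\rho^{-2}.
\]

Take $l:=4(D+7)$ and set $F_0:=\chi(t/t_*)\,W\sum_{k\le l}G_k$. Then $F_0(\cdot,0)=Ww$ and $|F_0|\le CW$. We claim that
\begin{equation}\label{eq:error}
|\bar\Delta F_0|\le K^{-1}\rho^{-2-D/2}e^\Theta.
\end{equation}
For $|t|\le t_*$ this follows from the bound on $\mathcal DG_l$, since $\Theta\ge\Theta(\cdot,0)$ by \eqref{eq:V}. For $t_*\le|t|\le2t_*$ we have $|\bar\Delta F_0|\le CK^4\rho^{-2}W$, while
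\[
\Theta-\Theta(\cdot,0)\ge\Theta_1-\Theta_1(\cdot,0)\ge c_1(K^{1/6}-K^{1/16}).
\]
This proves \eqref{eq:error}. Since $F_0$ is supported in $\{|t|\le\rho\}$,
\[
\|R^2e^{-\Theta}\bar\Delta F_0\|_{L^2}^2\le C\int_MK(\rho)^{-2}\rho^{-d}\le CP\sum_{i\ge0}(P+i\log2)^{-2A}\le1.
\]

\step{Step 4: correction and spectral projection.}
By the last estimate and \eqref{eq:carleman}, $|\int v\,\bar\Delta F_0|\le\|e^\Theta\bar\Delta v\|_{L^2}$ for $v\in C_c^\infty(\cM)$. The Hahn--Banach theorem gives $F_1$ with
\[
\bar\Delta F_1=-\bar\Delta F_0\ \text{ in }\cM,\qquad\|e^{-\Theta}F_1\|_{L^2}\le1.
\]
We may take $F_1$ even in $t$. Then $F:=F_0+F_1$ is even and harmonic.

On the ball of radius $\rho K^{-2}$ centered at $(x,0)$, the oscillation of $\Theta$ is bounded, by \eqref{eq:V}. Interior estimates and \eqref{eq:error} give, at $(x,0)$,
\[
|F_1|+\rho K^{-2}|\nabla F_1|\le C(\rho K^{-2})^{-D/2}e^{\Theta(x,0)}=CK^{-3}W.
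\]
Thus $F(\cdot,0)$ satisfies (a) with $CK^{-1}<1/(2P)$ on the right-hand side.

Now let $x$ and $r$ be as in (b). On $B(x,2r)\times(-2r,2r)$ we have $r_*\le R\le Cr$, so $Q(R)\le2P$. Hence $\Theta$ and $\psi$ oscillate there by at most $P^{2A+4}$. Since $|F_0|\le CW$ and $e^{\Theta(\cdot,0)}\le\rho^{D/2}W$, the $L^2$-norm of $F$ on this set is at most $Cr^{D/2}e^{2P^{2A+4}}\min_BW$. The mean value inequality shows that $F$ satisfies the bound in (b) with an extra factor $1/2$.

Globally, $|\Theta|+|\psi|\le K_1^2$, so $\|F\|_{L^2(\cM)}\le e^{2K_1^2}$. Therefore
\[
F=\sum_j\alpha_j\cosh(t\sqrt{\lambda_j})\phi_j,\qquad|\alpha_j|\le Ce^{2K_1^2-\sqrt{\lambda_j}}.
\]
Recall that $\Lambda=K_1^3$, and put $f:=\sum_{\lambda_j\le\Lambda^2}\alpha_j\phi_j$. By Weyl's law and the polynomial bounds on $\|\phi_j\|_{C^1}$, the $C^1$-norm of $\hat f-F$ on $\{|t|\le1/2\}$ is at most $e^{-\Lambda/4}$. Since $W\ge e^{-K_1^2}$ and $\rho|\nabla\psi|\le K_1^2$, the function $f$ satisfies (a) and (b).
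\end{proof}

\section{Filtration formula for smooth metrics}\label{sec:smooth}

We use the following estimate. Let $G\not\equiv0$ be harmonic in a small ball $B_r\subset M\times\mathbb R$ and vanish at its center. Suppose that $\sup_{B_r}|G|\le e^k\sup_{B_{r/8}}|G|$ with $k\ge1$. By almost monotonicity of the frequency \cite{GL}, the frequency of $G$ on $B_{r/8}$ is at most $Ck$. Then Naber--Valtorta \cite[Theorem 1.1]{NV} gives
\begin{equation}\label{eq:NV}
\cH^n(\{\nabla G=0\}\cap B_{r/20})\le e^{Ck^2}r^n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $u=u_\xi$ be the family from Proposition \ref{prop:family}. We usually omit $\xi$ from the notation.

\step{Step 1: perturbation at all scales.}
Fix $C_2\ge1$ with $|\nabla^2u|\le C_2h^{-2}$. Put $\gamma:=2-\frac1{d+1}$ and
\[
r_0:=\frac{\eta h}{6C_2},\qquad a_0:=\frac{C_2r_0^2}{h^2}=\frac{\eta^2}{36C_2},\qquad r_j:=\vartheta^jr_0,\qquad a_j:=\vartheta^{\gamma j}a_0.
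\]
The small constant $\vartheta=\vartheta(M,g)$ is chosen below. For a function $v$ define, pointwise,
\[
|v|_j:=a_j^{-1}(v^2+r_j^2|\nabla v|^2)^{1/2}.
\]
Then $\vartheta^\gamma|v|_{j+1}\le|v|_j\le\vartheta^{\gamma-1}|v|_{j+1}$.

Starting from $u_0:=u$, we construct odd continuous families $u_{j+1}=u_j+v_j$ with
\begin{equation}\label{eq:symbol}
|\nabla^2u_j|\le a_jr_j^{-2},\qquad|\nabla^iu_j|\le C_ia_jr_j^{-i}\quad(i\ge3).
\end{equation}
Put $T_j:=\{|u_j|_j<3\}$ and $\chi_j:=\chi(|u_j|_j^2/4)$. By \eqref{eq:symbol}, $|\nabla^i\chi_j|\le C_ir_j^{-i}$, and for $i=1$ the constant is absolute. On $T_0$ we have $|u|\le\eta^2$ and $h|\nabla u|\le\eta/2$. In particular $T_0\subset\cS$.

Given $u_j$, take an $r_j$-cover and normal coordinates $y_i$ centered at its points $x_i$. For $z_i=(z_i',z_i'')\in[-1,1]\times[-1,1]^d$, with the uniform measure, let
\[
v_j:=c_3a_j\sum_i\beta_i\,(z_i'+z_i''\cdot y_i/r_j).
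\]
Fix $c_3>0$, independently of $\vartheta$ and $j$, so that
\[
|v_j|_j\le1,\qquad|\chi_jv_j|_j\le1,\qquad|\nabla^2v_j|\le a_jr_j^{-2}.
\]
If $\vartheta^{2-\gamma}\le1/2$, then \eqref{eq:symbol} holds for $u_{j+1}$, with constants independent of $j$. If also $5\vartheta^{\gamma-1}\le1$, then
\begin{equation}\label{eq:nested}
|u_{j+1}|_{j+1}<5\quad\Longrightarrow\quad|u_j|_j<2.
\end{equation}
Thus $T_{j+1}\subset T_j$ and $\chi_j=1$ on $T_{j+1}$.

Every point $x$ has a neighborhood on which some $\beta_i$ equals $1$. For this $i$, the affine map $z_i\mapsto a_j^{-1}(v_j,r_j\nabla v_j)(x)$ has determinant bounded away from zero. So the probability that $|u_{j+1}|_{j+1}(x)<5$ is at most
\[
C\vartheta^{\gamma+(\gamma-1)d}=C\vartheta^{d+1},
\]
with $C$ independent of $\vartheta$. By \eqref{eq:nested} it is zero for $x\notin T_j$. Fix $\vartheta$ so that also $C\vartheta\le1/2$. Lemma \ref{lem:selection}, applied to $e=\chi(|u_j+v_j|_{j+1}^2/9)$, gives an odd continuous choice of $z$ with
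\[
|T_{j+1}|\le\tfrac12\vartheta^d|T_j|+Cpr_j^d.
\]
This completes the construction, and shows that
\begin{equation}\label{eq:Tj}
|T_j|\le\bigl(|T_0|r_0^{-d}+Cp\bigr)r_j^d\qquad\text{for all }j.
\end{equation}

\step{Step 2: the model function.}
For an integer $S\ge1$ define
\[
\frac1\rho:=\frac1{r_0}+\sum_{j=0}^S\frac{\chi_j}{r_j},\qquad\tilde u:=u+\sum_{j=0}^{S-1}\chi_jv_j,\qquad w:=(r_0/\rho)^\gamma\,\tilde u.
\]
These depend continuously on $\xi$; the function $\rho$ is even in $\xi$ and $w$ is odd. Outside $T_0$ we have $\rho=r_0$ and $w=u$. Near a point of $T_j\setminus T_{j+1}$ with $j<S$, we have $\rho\asymp r_j$ and $\tilde u=u_j+\chi_jv_j$. On $T_S$ we have $\rho\asymp r_S$ and $\tilde u=u_S$. Everywhere $\rho\ge r_*:=r_S/3$.

It follows from \eqref{eq:symbol} that $|\nabla^i\rho|\le b_i\rho^{1-i}$ and $|\nabla^iw|\le b_i\rho^{-i}$, with $b_i$ depending only on $i$ and $(M,g)$. Since $p\le r_0^{-d}$, \eqref{eq:Tj} shows that \eqref{eq:rho} holds with
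\[
P:=Cr_0^{-d}\asymp p\,\eps^{-20d}.
\]
None of these constants depends on $S$. Moreover,
\begin{equation}\label{eq:transversal}
|\nabla^2w|\le Ca_0\rho^{-2}\ \text{ on }M,\qquad|w|+\rho|\nabla w|\ge ca_0\ \text{ on }M\setminus T_S.
\end{equation}
The first bound follows from \eqref{eq:symbol}. The second is clear outside $T_0$. At a point of $T_j\setminus T_{j+1}$ with $j<S$ there are two cases. If $|u_j|_j<2$, then $\tilde u=u_{j+1}$ nearby, so $|\tilde u|_j\ge3\vartheta^\gamma$. Otherwise $|\tilde u|_j\ge2-1=1$. Since $(r_0/\rho)^\gamma\asymp a_0/a_j$ and $\rho$ is Lipschitz, the second bound follows.

\step{Step 3: passage to eigenfunctions.}
Let $S$ be the least integer with $r_S\le e^{-P^{7A}}$. If $\eps_0$ is small, then $P\ge P_0$, and Proposition \ref{prop:approx} applies for each $\xi$ with the same
\[
\Lambda\le(3P^{7A})^{3A}.
\]
Let $\mathcal F_\xi\subset\cE_\Lambda$ be the set of functions satisfying (a) and (b) for $\rho_\xi$, $W_\xi$ and $w_\xi$. It is nonempty and convex, and $\mathcal F_{-\xi}=-\mathcal F_\xi$. For fixed $f$, the condition $f\in\mathcal F_\xi$ is open in $\xi$. A partition of unity therefore gives a continuous choice $f_\xi\in\mathcal F_\xi$. Replacing it by $(f_\xi-f_{-\xi})/2$ makes it odd. Since $1/P\le C\eps^{40}$ and $a_0\asymp\eps^8$, (a) and \eqref{eq:transversal} show that $f_\xi\ne0$.

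\step{Step 4: the nodal measure.}
Fix $\xi$, and put $f=f_\xi$ and $q:=f/W$. We divide $Z(f)=Z(q)$ into three parts.

\emph{The part in $U$.} The set $\{h|\nabla u|>\eta/2\}$ is disjoint from $T_0$. On it, (a) gives $|q-u|\le\tau$ and $h|\nabla(q-u)|\le\eps\eta$. By Lemma \ref{lem:regular},
\begin{equation}\label{eq:part1}
\cH^n(Z(f)\cap U)\le(1+C\eps)\cA.
\end{equation}

\emph{The part outside $U\cup T_S$.} Let $x$ be a zero in this part. By (a) and \eqref{eq:transversal}, $\rho|\nabla w|\ge ca_0$ at $x$. For a small constant $c'$, in normal coordinates on $B(x,c'\rho(x))$, we then have $|\nabla q-\nabla w(x)|\le\frac15|\nabla w(x)|$. So $Z(q)$ is contained in a Lipschitz graph in this ball, and has measure at most $C\rho(x)^n$ there.

The ball lies in $\cS$ by \eqref{eq:ball}. Indeed, either $x\in T_0$, or $|u(x)|=|w(x)|<1/P$ and $x\notin U$. Vitali's lemma and \eqref{eq:Tj} now give
\begin{equation}\label{eq:part2}
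\begin{split}
\cH^n\bigl(Z(f)\setminus(U\cup T_S)\bigr)&\le C\int_{\cS}\frac1\rho\le C\frac{|\cS|}{r_0}+C\sum_{j=0}^S\frac{|T_j|}{r_j}\\
&\le C\frac{|\cS|}{r_0}+Cpr_0^n\le\eps^{-5}h^{-1}|\cS|+\eps\,\omega_p.
\end{split}
\end{equation}

\emph{The part in $T_S$.} The $r_*$-neighborhood of $T_S$ lies in $\{\rho\le Cr_*\}$, which has volume at most $CPr_*^d$. Hence $T_S$ is covered by at most $CP$ balls $B(x,r_*)$ with $x\in T_S$. Fix one of them and put $r:=P^3r_*$.

By comparison of volumes, $B(x,Pr_*)$ contains a point $y\notin T_S$. By \eqref{eq:transversal} and Taylor's formula, there is $y'\in B(y,\rho(y))\subset B(x,r/16)$ with $|w(y')|\ge ca_0$. By (a), $|f(y')|\ge W(y')/P$.

The function $G(\cdot,t):=\int_0^t\hat f(\cdot,t')\,dt'$ is harmonic on $M\times\mathbb R$. On $\{t=0\}$ it vanishes and $\nabla G=(0,f)$. Thus $Z(f)\times\{0\}$ is contained in the critical set of $G$. For balls centered at $(x,0)$, (b) and the interior gradient estimate give
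\[
\sup_{B_r}|G|\le re^{P^{3A}}W(y')\le Pe^{P^{3A}}r\,|\nabla G(y',0)|\le CPe^{P^{3A}}\sup_{B_{r/8}}|G|.
\]
So \eqref{eq:NV} applies with $k=2P^{3A}$. Summing over the balls and using $r_*\le e^{-P^{7A}}$, we get
\begin{equation}\label{eq:part3}
\cH^n(Z(f)\cap T_S)\le CPe^{CP^{6A}}(P^3r_*)^n\le\eps\,\omega_p.
\end{equation}

Adding \eqref{eq:part1}--\eqref{eq:part3} and using \eqref{eq:budget}, we obtain $\cH^n(Z(f_\xi))\le(1+C\eps)\omega_p$ for every $\xi$. By \eqref{eq:weyl}, the family lies in $E_N$ as soon as
\[
N\ge C\bigl(p\,\eps^{-20d}\bigr)^{21A^2d}.
\]
Replacing $\eps$ by a small constant multiple of itself proves the theorem, with $\beta=420A^2d^2$.
\end{proof}

\end{document}
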